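\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{An elementary proof of Salani's comparison theorem\\ for the $2$-Hessian equation in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Salani's theorem comparing the solutions of $S_2(D^2u)=1$ in two domains of $\R^3$ with the solution in their Minkowski combination. It uses the second derivative test and the completion of a square, and it needs neither convexity nor regularity of the domains.
\end{abstract}

\section{Introduction}

The square root of the torsion function of a convex domain is concave, as shown by Makar-Limanov \cite{ML} in the plane and by Kennington \cite{Ke} in every dimension. Borell \cite{Bo} proved that it also depends concavely on the domain, with respect to Minkowski addition. This paper concerns the corresponding property of the problem
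\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
S_2(D^2u)=1\quad&\text{in }\Omega\,,\\
u=0&\text{on }\partial\Omega\,,
\end{array}\right.
\end{equation}
where $S_2$ is the sum of the principal $2\times2$ minors. By a \emph{solution} we always mean an admissible classical one: $u\in C^2(\Omega)\cap C(\overline\Omega)$ and $\Delta u>0$. Such a function has no interior maximum, so it is negative in $\Omega$. For the existence theory see \cite{CNS}.

We give a new proof of the following theorem. For convex domains of class $C^2_+$ it is the main result of Salani's paper \cite[Theorem 5.1]{Sa}.

\begin{thm}\label{ThmMain}
Let $\Omega_0,\Omega_1\subset\R^3$ be bounded domains, let $t\in[0,1]$ and $\Omega_t=(1-t)\Omega_0+t\Omega_1$. If $u_i$ is a solution of \eqref{eq1} in $\Omega_i$ for $i=0,1,t$, then
\begin{equation}\label{main}
\sqrt{-u_t\big((1-t)x_0+tx_1\big)}\ \geq\ (1-t)\sqrt{-u_0(x_0)}+t\sqrt{-u_1(x_1)}
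\end{equation}
for all $x_0\in\Omega_0$ and $x_1\in\Omega_1$. Equivalently, $u_t\leq\tilde u_t$ in $\Omega_t$, where $\tilde u_t=-\tilde v_t^{\,2}$, $v_i=-\sqrt{-u_i}$ and
$$
\tilde v_t(x)=\inf\{(1-t)v_0(x_0)+tv_1(x_1)\,:\,x_i\in\Omega_i,\ x=(1-t)x_0+tx_1\}\,.
$$
\end{thm}

The proof in \cite{Sa} has two stages. First $v_0$ and $v_1$ are shown to be convex, by means of the convex envelope of Alvarez, Lasry and Lions \cite{ALL}. Then their infimal convolution is shown to be a viscosity supersolution. Both stages use Hopf's lemma, a formula for the Hessian of an infimal convolution, a regularization of degenerate Hessians and the comparison principle. Both also rest on a result of Liu, Ma and Xu \cite[Proposition 4.3]{LMX}, which supplies the following fact: if $P$ is the orthogonal projection onto a plane, then on positive definite matrices
\begin{equation}\label{inverse}
X\mapsto\frac{S_2(X^{-1})}{\tr(PX^{-1})}\ \text{ is convex},\qquad
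X\mapsto\frac{1}{\tr(PX^{-1})}\ \text{ is concave}.
\end{equation}
The second property goes back to \cite{ALL}. Recently Li, Ma, Qiu and Salani \cite{LMQS} (see also \cite{LMS}) derived the first one, in every dimension, from G{\aa}rding's theory of hyperbolic polynomials and a convexity theorem of Bauschke, G\"uler, Lewis and Sendov. With it they extended the convexity of $-\sqrt{-u}$ and the related Brunn-Minkowski inequality to $\R^n$.

The proof given here has one stage and quotes none of these results. We maximize the ratio of the two sides of \eqref{main} and insert a few explicit vectors in the second derivative test. The vectors come from the identity
\begin{equation}\label{identity}
\frac{S_2(A)}{a_{11}+a_{22}}=\sum_{k\in\{1,3\}}\ \min_{y\perp e_3}\Big(A[e_k+y]+A[e_3\times y]\Big)\,,
\end{equation}
where $A$ is symmetric, $a_{11}+a_{22}>0$ and $A[\xi]=\langle A\xi,\xi\rangle$. The vectors on the right are affine in $y$, so they can be averaged. No matrix is inverted, and therefore no convexity has to be established beforehand.

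The general scheme is the concavity maximum principle of Korevaar \cite{Ko} and Kennington \cite{Ke}, including Kennington's idea of moving the points at different speeds. Colesanti \cite{Co} used it with three domains for the torsion problem. The idea of dividing $S_2$ by a partial trace is taken from \cite{LMX}. Comparisons in different domains that do not start from the convexity of the solutions appear, for other classes of equations, in \cite{ILS,Sa2}. What is new, as far as we know, is \eqref{identity} and its use in Lemma \ref{lemma}.

Section 2 contains that lemma, and Section 3 completes the proof of Theorem \ref{ThmMain}. Section 4, which is not needed for the theorem, treats its consequences, the extension to $\R^n$ and the equality case.

\section{Preliminaries}

\subsection{Notation}

We write $e_1,e_2,e_3$ for the standard basis of $\R^3$, and $\Gamma_2$ for the set of real symmetric $3\times3$ matrices $A=(a_{jk})$ with $\tr A>0$ and $S_2(A)>0$. The Hessian of a solution of \eqref{eq1} lies in $\Gamma_2$. We set
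$$
A[\xi]=\langle A\xi,\xi\rangle\,,\qquad T(A)=a_{11}+a_{22}\,.
$$
If $A\in\Gamma_2$, then $(\tr A)^2=2S_2(A)+\sum_{j,k}a_{jk}^2>a_{33}^2$. Hence $T(A)>0$, in every orthonormal system of coordinates.

\subsection{An algebraic lemma}

\begin{lem}\label{lemma}
Let $s_i$ be finitely many positive numbers with $\sum s_i=1$, let $p\in\R^3$, and let $A,A_i\in\Gamma_2$ with $S_2(A_i)=1$. Suppose that
\begin{equation}\label{hyp}
A\Big[\sum s_i\eta_i\Big]\leq\sum s_iA_i[\eta_i]
\end{equation}
for all vectors $\eta_i\in\R^3$ such that $\langle p,\eta_i\rangle$ does not depend on $i$. Then $S_2(A)\leq1$.
\end{lem}

\begin{proof}
Rotate the coordinates so that $p$ is a multiple (possibly zero) of $e_3$. For $f\in\R^3$ and $y\perp e_3$ put
$$
q_A(f,y)=A[f+y]+A[e_3\times y]\,.
$$
Given $y_i\perp e_3$, apply \eqref{hyp} to $\eta_i=f+y_i$ and to $\eta_i=e_3\times y_i$, and add:
\begin{equation}\label{q}
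q_A\Big(f,\sum s_iy_i\Big)\leq\sum s_i\,q_{A_i}(f,y_i)\,.
\end{equation}
The vectors $y$ and $e_3\times y$ lie in the plane $e_3^\perp$, are orthogonal and have the same length. Thus $A[y]+A[e_3\times y]=T(A)|y|^2$, and
\begin{equation}\label{square}
q_A(f,y)=A[f]+2\langle Af,y\rangle+T(A)|y|^2\,.
\end{equation}

First take $f=0$ and $y_i=e_1/T(A_i)$. Then \eqref{q} reads $T(A)\big(\sum s_i/T(A_i)\big)^2\leq\sum s_i/T(A_i)$, that is,
\begin{equation}\label{first}
\sum\frac{s_i}{T(A_i)}\leq\frac1{T(A)}\,.
\end{equation}

Next take $f=e_k$. Completing the square in \eqref{square} gives
$$
m_k(A):=\min_{y\perp e_3}q_A(e_k,y)=a_{kk}-\frac{a_{1k}^2+a_{2k}^2}{T(A)}\,,
$$
and if $y_i$ is the minimizer for $A_i$, then \eqref{q} yields
\begin{equation}\label{second}
m_k(A)\leq\sum s_i\,m_k(A_i)\,.
\end{equation}
Now
\begin{equation}\label{sum}
m_1(A)+m_3(A)=\frac{a_{11}a_{22}-a_{12}^2}{T(A)}+\frac{(a_{11}+a_{22})a_{33}-a_{13}^2-a_{23}^2}{T(A)}=\frac{S_2(A)}{T(A)}\,,
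\end{equation}
which is \eqref{identity}, and the same holds for each $A_i$. Adding \eqref{second} for $k=1,3$ and using \eqref{first}, we obtain
\begin{equation}\label{chain}
\frac{S_2(A)}{T(A)}\leq\sum\frac{s_i}{T(A_i)}\leq\frac1{T(A)}\,.
\end{equation}
Since $T(A)>0$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}

\begin{proof}
We may assume $0<t<1$. Put $t_0=1-t$, $t_1=t$ and $w_i=\sqrt{-u_i}$. Fix $\varepsilon>0$ and let
$$
\lambda=\max_{(z_0,z_1)\in\overline\Omega_0\times\overline\Omega_1}\
\frac{t_0w_0(z_0)+t_1w_1(z_1)}{\sqrt{\varepsilon-u_t(t_0z_0+t_1z_1)}}>0\,.
$$
It suffices to prove that $\lambda\leq1$, for \eqref{main} then follows as $\varepsilon\to0$.

Let the maximum be attained at $(x_0,x_1)$, and set $x=t_0x_0+t_1x_1$ and $W=\lambda\sqrt{\varepsilon-u_t}$. Then
\begin{equation}\label{touch}
W(t_0z_0+t_1z_1)-t_0w_0(z_0)-t_1w_1(z_1)\geq0\,,\quad\text{with equality at }(x_0,x_1)\,.
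\end{equation}
Let $I=\{i\in\{0,1\}:x_i\in\Omega_i\}$. Since $W(x)>0$ and $w_i(x_i)=0$ for $i\notin I$, the set $I$ is not empty. It follows that $x\in\Omega_t$, because $U+\overline V=U+V$ whenever $U$ is open. From now on $i$ ranges over $I$, and a point lying on the boundary is kept fixed. The functions $w_i$ and $W$ and their derivatives are evaluated at $x_i$ and at $x$, respectively.

The first and second derivative tests for \eqref{touch}, in the variables $z_i$ with $i\in I$, give
$$
Dw_i=DW=:p\,,\qquad
D^2W\Big[\sum t_i\xi_i\Big]\geq\sum t_i\,D^2w_i[\xi_i]\quad\text{for all }\xi_i\in\R^3\,.
$$
The numbers $s_i=t_iw_i/W$ are positive, and their sum is $1$ by the equality in \eqref{touch}. Choose $\xi_i=w_i\eta_i$, so that $\sum t_i\xi_i=W\eta$ with $\eta=\sum s_i\eta_i$. After division by $W$ we get
$$
W\,D^2W[\eta]\geq\sum s_i\,w_i\,D^2w_i[\eta_i]\,.
$$
Let $A_i=D^2u_i(x_i)$ and $A=\lambda^2D^2u_t(x)$. Differentiating $u_i=-w_i^2$ and $\lambda^2(u_t-\varepsilon)=-W^2$ twice, we find
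\begin{equation}\label{hess}
-2w_iD^2w_i=A_i+2p\otimes p\,,\qquad -2W D^2W=A+2p\otimes p\,.
\end{equation}
Therefore
\begin{equation}\label{form}
A[\eta]+2\langle p,\eta\rangle^2\leq\sum s_i\big(A_i[\eta_i]+2\langle p,\eta_i\rangle^2\big)\quad\text{for all }\eta_i\in\R^3\,.
\end{equation}
When $\langle p,\eta_i\rangle$ does not depend on $i$, the terms containing $p$ cancel and \eqref{hyp} remains. Lemma \ref{lemma} gives $\lambda^4=S_2(A)\leq1$.
\end{proof}

\section{Generalizations, consequences and final remarks}

\subsection{Generalizations}

The proof applies without change to a convex combination $\sum t_i\Omega_i$ of any finite number of domains, which is the form used for rearrangements in \cite[Section 7]{Sa}. With a single domain it shows that \eqref{eq1} has at most one solution.

Theorem \ref{ThmMain} also holds in $\R^n$ for every $n\geq2$. The dimension plays no role in Section 3. In Section 2, replace $e_3$ by $e_n$, let $T(A)=\sum_{k<n}a_{kk}$, and for $y\perp e_n$ set
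$$
q_A(f,y)=A[f+y]+\sum_{j<k<n}A\big[\langle y,e_j\rangle e_k-\langle y,e_k\rangle e_j\big]\,.
$$
The vectors in the sum are linear in $y$ and orthogonal to $e_n$, so \eqref{q} holds. On expanding, the sum equals $T(A)|y|^2-A[y]$, so \eqref{square} holds. Hence we have \eqref{first} and \eqref{second}, with $m_k(A)=a_{kk}-\sum_{j<n}a_{jk}^2/T(A)$. In place of \eqref{sum} we use
$$
m_n(A)+\frac12\sum_{k<n}m_k(A)
=\frac{a_{nn}T(A)-\sum_{j<n}a_{jn}^2+\frac12\big(T(A)^2-\sum_{j,k<n}a_{jk}^2\big)}{T(A)}=\frac{S_2(A)}{T(A)}\,,
$$
and \eqref{chain} follows.

\subsection{Convexity and the Brunn-Minkowski inequality}

The convexity theorem of Ma and Xu \cite{MX}, which is a prerequisite in \cite{Sa}, is now the special case $\Omega_0=\Omega_1=\Omega$ of Theorem \ref{ThmMain}.

\begin{cor}\label{CorConv}
If $u$ is a solution of \eqref{eq1} in a bounded convex domain, then $-\sqrt{-u}$ is convex.
\end{cor}

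In the next two statements $0<t<1$, the domains $\Omega_0,\Omega_1\subset\R^3$ are bounded and convex, and $u_0,u_1,u_t$ are as in Theorem \ref{ThmMain}. The first is \cite[Theorem 1.4]{Sa}, on the $2$-torsional rigidity $\tau_2(\Omega)=(\int_\Omega|u|\,dx)^2$. We include Salani's deduction for completeness.

\begin{cor}
We have $\tau_2(\Omega_t)^{1/10}\geq(1-t)\tau_2(\Omega_0)^{1/10}+t\,\tau_2(\Omega_1)^{1/10}$, with equality exactly when $\Omega_0$ and $\Omega_1$ are homothetic.
\end{cor}

\begin{proof}
The solution in $r\Omega$ is $r^2u(\cdot/r)$, so $\tau_2$ is homogeneous of degree $10$, and homothetic sets give equality. In general, let $r_i=\tau_2(\Omega_i)^{1/10}$ for $i=0,1$, $r=(1-t)r_0+tr_1$ and $\theta=tr_1/r$. Then $\Omega_t/r=(1-\theta)\Omega_0/r_0+\theta\,\Omega_1/r_1$. Let $f,g,h$ be the absolute values of the solutions in $\Omega_0/r_0$, $\Omega_1/r_1$, $\Omega_t/r$, extended by zero. We have $\int f=\int g=1$, and \eqref{main} with the arithmetic-geometric mean inequality gives
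$$
h((1-\theta)x+\theta y)\geq f(x)^{1-\theta}g(y)^\theta\quad\text{for all }x,y\in\R^3\,.
$$
Under these conditions the Pr\'ekopa-Leindler inequality \cite{Ga} states that $\int h\geq1$, which is the claim. By \cite[Theorem 12]{Du}, $\int h=1$ only if $g$ is almost everywhere a translate of $f$. In that case $\Omega_1/r_1$ is a translate of $\Omega_0/r_0$.
\end{proof}

\subsection{The equality case}

The following complement is stated in \cite{Sa} after Theorem 5.1, with a reference to the method of \cite{LMX}. To prove it we use Sard's theorem and the classical fact that $C^2$ solutions of analytic elliptic equations are real analytic \cite[Chapter 6]{Mo}.

\begin{prop}
We have $u_t\equiv\tilde u_t$ if and only if $\Omega_0$ and $\Omega_1$ are homothetic.
\end{prop}

\begin{proof}
If $\Omega_1=c\,\Omega_0+a$, the three solutions are rescalings of one another, and \eqref{main} is an equality whenever $x_1=cx_0+a$. Thus $u_t\equiv\tilde u_t$.

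Conversely, let $u_t\equiv\tilde u_t$. Consider points $x_i\in\Omega_i$ with $Dw_0(x_0)=Dw_1(x_1)=p$. By Corollary \ref{CorConv} they realize the infimum defining $\tilde v_t(t_0x_0+t_1x_1)$, so \eqref{touch}--\eqref{form} hold with $W=w_t$ and $A=D^2u_t(x)$. We claim that $A_0=A_1$.

Since $S_2(A)=1$, both inequalities in \eqref{chain} are equalities. Hence, in the coordinates of Lemma \ref{lemma}, \eqref{form} is an equality for each of the pairs
$$
\eta_i=e_1/T(A_i)\,,\qquad \eta_i=e_2/T(A_i)\,,\qquad \eta_i=e_k+y_i\quad(k=1,3)\,,
$$
where $y_i$ minimizes $q_{A_i}(e_k,\cdot)$. A nonnegative quadratic form has zero gradient wherever it vanishes. Applied to \eqref{form}, this gives $(A_i+2p\otimes p)\eta_i=(A+2p\otimes p)\eta$, and so $A_0\eta_0=A_1\eta_1$ for all these pairs. As $\langle A_i(e_k+y_i),e_k\rangle=m_k(A_i)$, we get $m_k(A_0)=m_k(A_1)$ for $k=1,3$, whence $T(A_0)=T(A_1)$ by \eqref{sum}. The first two pairs now show that $A_0$ and $A_1$ have the same first two columns, and $m_3(A_0)=m_3(A_1)$ settles the remaining entry.

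The ranges of $Dw_0$ and $Dw_1$ contain all small $p$, as one sees by maximizing $w_i-\langle p,\cdot\rangle$. By Sard's theorem there is a ball on which both maps have $C^1$ local inverses $x_i(p)$. The claim and \eqref{hess} give
$$
\frac{Dx_0(p)}{w_0(x_0(p))}=\frac{Dx_1(p)}{w_1(x_1(p))}\,.
$$
Applying these symmetric matrices to $p$, we see that the two functions $\log w_i(x_i(p))$ have the same gradient. So $w_1(x_1)=c\,w_0(x_0)$ for a constant $c>0$, and then $x_1=cx_0+a$ for a constant vector $a$. Thus $u_1(cz+a)=c^2u_0(z)$ on an open set, and by analyticity on the whole convex set $\Omega_0\cap c^{-1}(\Omega_1-a)$. Each side is negative in its own domain and vanishes on its boundary, so the two domains coincide.
\end{proof}

\subsection{Final remarks}

The proof of Lemma \ref{lemma} contains a proof of \eqref{inverse}. Indeed, if the $A_i$ are positive definite, $A^{-1}=\sum s_iA_i^{-1}$ and $\eta=\sum s_i\eta_i$, then
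$$
A[\eta]=\max_\xi\sum s_i\big(2\langle\xi,\eta_i\rangle-A_i^{-1}[\xi]\big)\leq\sum s_iA_i[\eta_i]\,.
$$
So \eqref{hyp} holds. The relations \eqref{first}--\eqref{sum} did not use $S_2(A_i)=1$, and they give the two assertions of \eqref{inverse}.

Our argument does not show that the Hessian of $-\sqrt{-u}$ is positive definite. That finer property is obtained in \cite{LMQS,MX} from constant rank theorems. Finally, Theorem \ref{ThmMain} cannot be extended to all Hessian operators: by \cite{LMQS}, the solution of $S_3(D^2u)=1$ with zero boundary values in a convex domain of $\R^4$ may have a nonconvex sublevel set.

\end{document}
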